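\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cadlag}{c\`adl\`ag}

\begin{document}

\title{\Large Stochastic averaging commutes with genetic drift, with an\\
application to Wright-Fisher models in arbitrary environments}
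\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X^N$ be a haploid Wright-Fisher model of size $N$ on a compact type space, with fitnesses and mutation kernels that change arbitrarily from one generation to the next. Let $\Phi^N$ be the deterministic dynamics of an infinite population in the same environment. We prove, without any further hypothesis, that the processes $X^N$ converge from all initial conditions to continuous processes if and only if the flows $\Phi^N$ converge uniformly to a continuous flow. The limit is the unique solution of a martingale problem determined by that flow, and the genealogies converge as well. This follows from a general theorem which allows dominance, recombination and migration, and which comes with an error bound of optimal order. As an application, we determine all continuous scaling limits of the Karlin-Levikson model.
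\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS 2020 subject classification:} 60F17 (Primary) 60K37, 60J68, 92D10 (Secondary)}
\footnotetext{\emph{Key words and phrases:} Stochastic averaging, fluctuating selection, Fleming-Viot process, martingale problem}}

\section{Introduction}

Stochastic averaging replaces a system driven by a rapidly changing environment with a simpler effective system (see e.g.\ \cite{Kha66}, \cite{Kur92} and Section~1.7 in \cite{EK86}). One usually models the environment as a Markov process, solves a Poisson equation and passes to the limit in the generator. Hutzenthaler, Pfaffelhuber and Printz \cite{HPP15} showed that this works even if the environments have no limiting equilibrium. In this way they derived the diffusion limit of a Wright-Fisher model with two alleles and autocorrelated selection. Such proofs handle the environment and genetic drift simultaneously, so each new model for the environment needs a new proof and a new uniqueness theorem for the limit.

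We show that the two sources of randomness can be separated. Fix a realization of the environment and let $\Phi^N_{s,t}$ be the map by which an \emph{infinite} population evolves from generation $\lfloor Ns\rfloor$ to generation $\lfloor Nt\rfloor$. Our main result, Theorem~\ref{T:main} below, states that
\begin{center}
\emph{the Wright-Fisher models converge if and only if the deterministic flows $\Phi^N$ converge.}
\end{center}
Its hypothesis is that over short times the flows are close, in an analytic norm, to pure mutation. For haploid selection with arbitrary mutation this hypothesis follows from either side of the equivalence, so that the equivalence is unconditional (Corollary~\ref{C:haploid}). No Markov property, stationarity, mixing or moment bound is required of the environment, and the limiting flow may be merely continuous in time. Selection may thus be given in the limit by fractional noise of any Hurst index, by space-time white noise on the circle, or by spatial white noise on the two-dimensional torus. Theorem~\ref{T:rate} adds an error bound. Unlike in the abstract theorem of \cite{HPP15}, our environment is not influenced by the population.

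Earlier limit theorems for fluctuating selection concern mixing environments \cite{KH81,IM82}, independent ones, also with jumps \cite{BCM19}, or Markovian ones \cite{HPP15,BEK18,BHP19}. For a continuum of types, \cite{BHP19} obtains convergence under a smallness condition on the intensity of selection. For a fixed realization of the environment, \cite{Jam17} treats \cadlag\ fitness processes and \cite{CV19} treats one-sided environments with finitely many jumps. In both cases the cumulative fitness has bounded variation. Irregular environments are better understood for branching processes \cite{Kur78,BS15,PR19}, where the branching property yields uniqueness. A fixed population size destroys this property. Rough stochastic differential equations \cite{FHL21,Hub26} provide a related pathwise theory in finite dimensions for drivers of prescribed regularity.

The simplest example has two alleles and no mutation. If the first allele has relative fitness $e^{w}$, then selection moves its frequency from $x$ to
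\begin{equation}\label{eq:psi}
\psi(w,x):=\frac{e^wx}{1-x+e^wx},\qquad\text{and}\qquad \psi(v,\psi(w,x))=\psi(v+w,x).
\end{equation}
So with log-fitnesses $w^N_k$ and $W^N_t:=\sum_{k\le Nt}w^N_k$ we have $\Phi^N_{s,t}=\psi(W^N_t-W^N_s,\cdot)$. The process $\psi(-W^N_t,X^N_t)$ is not moved by selection. Its increments have mean and variance of order $1/N$, and they depend on the value of $W^N$ but not on its increments. This suggests that uniform convergence of $W^N$ is all that matters. The change of variables goes back to Doss \cite{Dos77} and Sussmann \cite{Sus78}.

In general the flow is not invertible, the state space is infinite-dimensional and the diffusion coefficient is not Lipschitz continuous, so the difficulty is uniqueness of the limit. We transport test functions along the flow, as is customary for particle filters \cite{DM04} and mild martingale problems \cite{PR19}, but we give \emph{every factor its own terminal time}:
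\[
F_r(p)=\big\la\Phi_{r,t_1}(p)\otimes\dots\otimes\Phi_{r,t_n}(p),f\big\ra .
\]
Then $F_r(X_r)$ is moved only by genetic drift, whose generator we call $L$. If all $t_i-r$ are small, it turns out that
\[
LF_r=-\tbinom n2F_r+\big(\tbinom n2\text{ terms with $n-1$ factors}\big)+\big(\text{terms of total relative size }\eps n^2\big).
\]
All terms on the right have the same form as $F_r$, the newly created factors having terminal time $r$. The damping $-\binom n2$ makes the resulting system of equations for the expectations a strict contraction. Using the quadratic coalescence rate to absorb a small second order perturbation is an idea of Dawson and March \cite{DM95}; see also \cite{BHP19}. With the above test functions, the smallness comes from the length of the time interval instead of the strength of selection, and the flow is never differentiated in time.

\subsection{Notation}
We fix $T\in(0,\infty)$, $\rho\in(1,\infty)$, a number of demes $d\in\N$ and a compact metric type space $E$, and we set $R:=\rho^{1/3}$. Times lie in $[0,T]$ and pairs of times $(s,t)$ satisfy $s\le t$. Constants $C$ may change from line to line and never depend on $N$.
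\begin{enumerate}
\item We write $\la\mu,f\ra=\int f\,d\mu$. We denote by $\|\cdot\|$ the supremum norm of functions and the total variation norm of measures. For a signed kernel, $\|K\|:=\sup_x\|K(x,\cdot)\|$.

\item The state space is the compact space $S:=\mathcal M_1(E)^d$ with the weak topology. For $p,q\in S$ let $\|p-q\|:=\max_a\|p_a-q_a\|$. We metrize $S$ by
$\dist(p,q):=\sum_{l\ge1}2^{-l}\max_a|\la p_a-q_a,\varphi_l\ra|\le\|p-q\|$,
where $(\varphi_l)$ is dense in the unit ball of $C(E)$.

\item For $p\in S$, the \emph{resampled state} $\hat p$ consists of the empirical measures of $N$ independent samples from each $p_a$, drawn independently for different demes.

\item For a word $b\in\{1,\dots,d\}^k$ of length $|b|=k\ge0$ let $p_b:=p_{b_1}\otimes\dots\otimes p_{b_k}$. A \emph{series} is an expression $G(p)=\sum_bp_bG_b$, where $G_b$ is a signed kernel from $E^{|b|}$ to some fixed $E^m$. It is real-valued if $m=0$. For $\beta\ge1$ we set
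$\|G\|_\beta:=\sum_b\beta^{|b|}\|G_b\|$.
Then $\|G\otimes H\|_\beta\le\|G\|_\beta\|H\|_\beta$.

\item For $\Psi\colon S\to S$ let $[\Psi]$ be the infimum of all $\eps$ such that for every deme $a$
\[
\Psi(p)_a=p_aK_a+G_a(p),\qquad p\in S,
\]
with a Markov kernel $K_a$ and a series $G_a$ satisfying $\|G_a\|_\rho\le\eps$. A map is \emph{$\eps$-neutral} if it is a pointwise limit of maps $\Psi$ with $[\Psi]<\eps$.

\item Let $p^{a,x,\theta}$ be $p$ with $p_a$ replaced by $(1-\theta)p_a+\theta\delta_x$. The generator of genetic drift is
\[
LF(p):=\frac12\sum_{a=1}^d\int p_a(dx)\,\partial_\theta^2F(p^{a,x,\theta})\big|_{\theta=0}.
\]
If $G(p)=\la p_b,g\ra$ and $G^{ij}$ arises from $G$ by identifying the arguments $i$ and $j$ of $g$, then
\begin{equation}\label{eq:Lpoly}
LG=\sum_{i<j:\,b_i=b_j}(G^{ij}-G).
\end{equation}

\item Let $\cP$ be a set of maps $S\to S$. A \emph{monomial of degree $n\ge0$ over $\cP$} is a function
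\[
F(p)=\big\la\Psi_1(p)_{a_1}\otimes\dots\otimes\Psi_n(p)_{a_n},f\big\ra,\qquad\Psi_i\in\cP,\quad f\in C(E^n),\quad\|f\|\le1 .
\]
Its \emph{coalescence rate} is $\lambda:=\#\{i<j\colon a_i=a_j\}$. From $2\lambda\ge n^2/d-n$ we get
\begin{equation}\label{eq:lambda}
n^2\le4d^2(\lambda\vee1).
\end{equation}
For a finite signed measure $\nu$ on $S$ we set $\|\nu\|_{\cP,\beta}:=\sup\beta^{-n}|\nu(F)|$, where the supremum runs over all $n$ and all such $F$.

\item A \emph{flow} is a jointly measurable family of maps $\Phi_{s,t}\colon S\to S$, \cadlag\ in $t$, with $\Phi_{t,t}=\mathrm{id}$ and $\Phi_{r,t}\circ\Phi_{s,r}=\Phi_{s,t}$. It is \emph{continuous} if it is jointly continuous in $(s,t,p)$.
\end{enumerate}

\section{Main result}

We begin with the model and the hypothesis of the general theorem.

\begin{definition}[Wright-Fisher model driven by a flow]\label{D:WF}
For every $N\in\N$ let $\Phi^N$ be a flow and let $0<t^N_1<t^N_2<\dots$ be finitely many resampling times. The process $X^N$ started from $(s,p)$ equals $p$ up to time $s$. Afterwards it follows the flow, and at each resampling time the state $q$ it has reached is replaced by $\hat q$. We set $c^N(t):=\frac1N\#\{k\colon t_k^N\le t\}$.

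The model is \emph{standard} if $t^N_k=k/N$ and $\Phi^N_{s,t}=\Theta^N_{\lfloor Nt\rfloor}\circ\dots\circ\Theta^N_{\lfloor Ns\rfloor+1}$ for Borel maps $\Theta^N_k\colon S\to S$.
\end{definition}

The standard model is the usual Wright-Fisher model, in which $\Theta^N_k$ collects the deterministic forces acting in generation $k$. Other resampling times will serve to treat environments with jumps.

\begin{assumption}\label{A:main}
\begin{enumerate}
\item The functions $c^N$ converge uniformly to a continuous function $c$.
\item It holds that $\displaystyle\lim_{\delta\to0}\limsup_{N\to\infty}\sup_{t-s\le\delta}[\Phi^N_{s,t}]=0$.
\end{enumerate}
\end{assumption}

\begin{remark}
Assumption~\ref{A:main}.2 concerns only the net effect of many generations and prescribes no rate. For nonlinear dynamics some smoothness in the state is needed. Indeed, with two alleles let $\Theta^N_k$ round the frequency to the nearest multiple of $1/\lfloor N^{1/4}\rfloor$. The flows converge to the identity, but by Hoeffding's inequality $X^N$ converges to a constant path and not to the neutral diffusion.
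\end{remark}

\begin{definition}[Martingale problem]\label{D:MP}
A \cadlag\ $S$-valued process $X$ solves the \emph{$(\Phi,c)$-martingale problem} started from $(s,p)$ if $X_t=p$ for $t\le s$ and the following holds for some \emph{window length} $\delta>0$. For all $[u,u']\subseteq[s,T]$ with $u'-u\le\delta$, all $t_1,\dots,t_n\in[u,u']$, all demes $a_i$ and all $f\in C(E^n)$ with $\|f\|\le1$, the functions
\begin{equation}\label{eq:Fr}
F_r(q):=\big\la\Phi_{r,t_1}(q)_{a_1}\otimes\dots\otimes\Phi_{r,t_n}(q)_{a_n},f\big\ra
\end{equation}
are such that $LF_r$ exists and $F_r(X_r)-\int_u^rLF_v(X_v)\,dc(v)$, $u\le r\le\min_it_i$, is a martingale.
\end{definition}

\begin{theorem}[Averaging commutes with genetic drift]\label{T:main}
Under Assumption~\ref{A:main} the following are equivalent.
\begin{enumerate}
\item[(i)] The flows $\Phi^N$ converge to a continuous flow $\Phi$, uniformly in $(s,t,p)$ with respect to $\dist$.
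\item[(ii)] For every convergent sequence $(s_N,p_N)$ in $[0,T]\times S$, the processes $X^N$ started from $(s_N,p_N)$ converge in distribution in $\mathcal D([0,T],S)$ to a process with continuous paths.
\end{enumerate}
In this case the limit is the solution of the $(\Phi,c)$-martingale problem started from $\lim_N(s_N,p_N)$, and this solution is unique in law.
\end{theorem}

\begin{theorem}[Error bound]\label{T:rate}
There is $\eps_0=\eps_0(\rho,d)>0$ with the following property. Let $X^N$ be a standard model, let $\Phi$ be a flow and let $\delta>0$. Suppose that $[\Phi^N_{s,t}]<\eps_0$ and that $\Phi_{s,t}$ is $\eps_0$-neutral whenever $t-s\le\delta$. Let $X$ solve the $(\Phi,c)$-martingale problem with $c(t)=t$ and window length $\delta$, and start both processes from $(0,p)$. Set
\[
\eta_N:=\sup\big\{\|\partial_\theta^j(\Phi^N_{s,t}-\Phi_{s,t})((1-\theta)q+\theta q')\|\colon t-s\le\delta,\ q,q'\in S,\ \theta\in[0,1],\ 0\le j\le2\big\}.
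\]
Then there is $C=C(\rho,d,\delta,T)$ such that for all $t$, all words $b$ and all $f\in C(E^{|b|})$
\begin{equation}\label{eq:rate}
\big|\E\la(X^N_t)_b,f\ra-\E\la(X_t)_b,f\ra\big|\le C\rho^{|b|}\|f\|\Big(\frac1N+\eta_N\Big).
\end{equation}
\end{theorem}

One may take $\Phi=\Phi^N$, in which case $X$ is the neutral Fleming-Viot diffusion interlaced with the maps $\Theta^N_k$, and $\eta_N=0$. So the error of the diffusion approximation is $O(1/N)$, as in the classical case \cite{EN77}, even though selection per generation may vanish arbitrarily slowly. This order is optimal, since neutral heterozygosity decays like $(1-\frac1N)^{\lfloor Nt\rfloor}$ in the model and like $e^{-t}$ in the diffusion.

The proofs rest on two lemmas. The first collects elementary properties of series.

\begin{lemma}[Smoothness and resampling]\label{L:series}
Let $\beta>1$. There is $C=C(\beta,d)$ such that every real-valued series with $\|G\|_\beta\le1$ satisfies, for $p,q\in S$, $\theta\in[0,1]$ and $1\le j\le3$,
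\begin{gather}
|\partial_\theta^jG((1-\theta)p+\theta q)|\le C\|p-q\|^j,\label{eq:smooth}\\
|\E G(\hat p)-G(p)|\le\frac CN,\qquad
\Big|\E\Big[G(\hat p)-\frac{LG(\hat p)}N\Big]-G(p)\Big|\le\frac C{N^2},\qquad
\E|G(\hat p)-G(p)|^4\le\frac C{N^2}.\label{eq:sample}
\end{gather}
If such series $G^N$ converge pointwise to a function $G$, then $LG$ exists and $LG^N\to LG$ boundedly and pointwise. If the convergence is uniform in $p$ and in a parameter, and $G$ is jointly continuous, then the same holds for $LG^N$ and $LG$.
\end{lemma}

\begin{proof}
Consider $G(p)=\la p_b,g\ra$ with $|b|=k$ and $\|g\|\le1$. The derivative in \eqref{eq:smooth} is at most $k^j\|p-q\|^j$. To compute $\E G(\hat p)$, let each argument of $g$ pick one of the $N$ sampled individuals of its deme, uniformly and independently. Let $I$ be the number of pairs of arguments that pick the same individual. Then $\E I\le k^2/N$ and $\E[I(I-1)]\le k^4/N^2$. Given the picks, the expectation of $g$ is $G(p)$ if $I=0$, and it is $G^{ij}(p)$ if $(i,j)$ is the only such pair. Hence $\E G(\hat p)-G(p)$ is $O(k^2/N)$, and by \eqref{eq:Lpoly} it equals $LG(p)/N+O(k^4/N^2)$. The first of these estimates, applied to each term of $LG$, allows us to replace $LG(p)$ by $\E LG(\hat p)$ in the second.

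Since $k^4\le C\beta^k$, summing over $b$ proves \eqref{eq:smooth} and the first two bounds in \eqref{eq:sample}. By \eqref{eq:smooth}, changing one of the $dN$ samples changes $G(\hat p)$ by at most $C/N$. So McDiarmid's inequality gives the third bound.

Let $L_\theta$ be $L$ with the second derivative replaced by the second difference quotient of step $\theta$. By \eqref{eq:smooth} we have $|LG^N-L_\theta G^N|\le C\theta$. Along segments, the limit $G$ has a Lipschitz continuous second derivative by the Arzel\`a-Ascoli theorem, so it obeys the same bound. The remaining claims are clear for $L_\theta$ and follow for $L$ as $\theta\to0$.
\end{proof}

The second lemma is the central estimate.

\begin{lemma}[The moment hierarchy]\label{L:key}
There is $C_0=C_0(\rho)$ with the following property. Let $\eps\le1$, let $\cP$ be a set of $\eps$-neutral maps containing the identity, let $\beta\in[R,R^2]$ and let $\nu$ be a finite signed measure on $S$. Then every monomial $F$ over $\cP$ of degree $n$ and coalescence rate $\lambda$ satisfies
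\[
|\nu(LF+\lambda F)|\le\Big(\frac\lambda R+C_0\eps n^2\Big)\beta^n\|\nu\|_{\cP,\beta}.
\]
\end{lemma}

\begin{proof}
For series $U,U'$ let $\Gamma(U,U'):=L(U\otimes U')-LU\otimes U'-U\otimes LU'$. By \eqref{eq:Lpoly}, $LU$ and $\Gamma(U,U')$ are series, the latter consisting of the pairs with one argument in each factor. As $k^2R^{2k}\le C\rho^k$,
\begin{equation}\label{eq:Gamma}
\|LU\|_{\beta}\le C\|U\|_\rho,\qquad\|\Gamma(U,U')\|_{\beta}\le C\|U\|_\rho\|U'\|_\rho .
\end{equation}

Suppose first that the maps in $F$ satisfy $[\Psi_i]<\eps$. Write $\mu_i(p):=\Psi_i(p)_{a_i}=\pi_i(p)+G_i(p)$, where $\pi_i(p)=p_{a_i}K_i$ for a Markov kernel $K_i$ and $\|G_i\|_\rho<\eps$. The product rule gives
\begin{equation}\label{eq:product}
LF+\lambda F=\sum_J\Big\la H_J\otimes\bigotimes_{l\notin J}\mu_l,f\Big\ra .
\end{equation}
Here $J$ runs over the subsets of $\{1,\dots,n\}$ with one or two elements, $H_J$ integrates the arguments in $J$, and
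\[
H_{\{i\}}=L\mu_i,\qquad H_{\{i,j\}}=\Gamma(\mu_i,\mu_j)+1_{\{a_i=a_j\}}\,\mu_i\otimes\mu_j .
\]
Now $L\pi_i=0$, and
\[
\Gamma(\pi_i,\pi_j)(p)+1_{\{a_i=a_j\}}\pi_i(p)\otimes\pi_j(p)=1_{\{a_i=a_j\}}\int p_{a_i}(dx)\,K_i(x,\cdot)\otimes K_j(x,\cdot)
\]
is linear in $p$. All other contributions to $H_J$ contain $G_i$ or $G_j$. So \eqref{eq:Gamma} yields
\begin{equation}\label{eq:HJ}
\|H_{\{i\}}\|_\beta\le C_0\eps,\qquad\|H_{\{i,j\}}\|_\beta\le\beta\,1_{\{a_i=a_j\}}+C_0\eps .
\end{equation}

In \eqref{eq:product} we expand $H_J$ but not the other factors. The term belonging to a word $b$ is $\la p_b\otimes\bigotimes_{l\notin J}\mu_l(p),g\ra$ with $\|g\|\le\|(H_J)_b\|$. Since $\mathrm{id}\in\cP$, this is a multiple of a monomial over $\cP$ of degree $n-|J|+|b|$, except that $g$ is only Borel. That makes no difference, because the total variation norm of a Borel measure on a compact metric space is determined by continuous functions. Therefore
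\begin{equation}\label{eq:sumJ}
\Big|\nu\Big(\sum_J\Big\la H_J\otimes\bigotimes_{l\notin J}\mu_l,f\Big\ra\Big)\Big|
\le\sum_J\|H_J\|_\beta\,\beta^{n-|J|}\|\nu\|_{\cP,\beta}
\le\Big(\frac\lambda\beta+C_0\eps n^2\Big)\beta^n\|\nu\|_{\cP,\beta}.
\end{equation}

In general, choose maps $\Psi_i^N\to\Psi_i$ with $[\Psi^N_i]<\eps$ and define $F^N,\mu_i^N,H^N_J$ accordingly. By Lemma~\ref{L:series}, $LF^N+\lambda F^N\to LF+\lambda F$ boundedly and pointwise. In \eqref{eq:product} for $F^N$, replace the factors $\mu^N_l$, $l\notin J$, by $\mu_l$. This does not change the limit, because $\|H^N_J(p)\|$ is bounded and the sections of $f$ at fixed arguments in $J$ form a compact set of continuous functions. The modified sum satisfies \eqref{eq:sumJ}, which used only \eqref{eq:HJ} and $\Psi_l\in\cP$ for $l\notin J$. Dominated convergence completes the proof.
\end{proof}

From now on we fix $\eps_0\in(0,1]$ so small that
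\[
\sqrt R+\eps_0\le R,\qquad R+\eps_0\le R^2,\qquad\zeta:=\frac1R+4d^2C_0\eps_0<1 .
\]
For $\eps=\eps_0$, Lemma~\ref{L:key} and \eqref{eq:lambda} give
\begin{equation}\label{eq:key}
|\nu(LF+\lambda F)|\le\zeta\,(\lambda\vee1)\,\beta^n\|\nu\|_{\cP,\beta}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
\textbf{Step 1: Estimates along the flow.}
Let $[u,u']$ be an interval after the starting time, and define $F^N_r$ by \eqref{eq:Fr} with $\Phi^N$ in place of $\Phi$. By the flow property, $r\mapsto F^N_r(X^N_r)$ is constant between resampling times. At a resampling time $r$ it jumps from $F^N_r(q)$ to $F^N_r(\hat q)$, where $q$ is the state before resampling.

First consider $Y_r:=\la\Phi^N_{r,u'}(X^N_r)_a,\varphi\ra$ with $\varphi\in C(E)$ and $\|\varphi\|\le1$. Suppose that $[\Phi^N_{r,u'}]<\eps\le1$ at all resampling times $r\in(u,u']$, and let $\tau:=c^N(u')-c^N(u)$. Resampling preserves the mean of linear functions. Hence \eqref{eq:sample} and Burkholder's inequality give
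\begin{equation}\label{eq:Y}
|\E[Y_{u'}-Y_u]|\le C\eps\tau,\qquad\E\Big[\sup_{r\in[u,u']}|Y_r-Y_u|^4\Big]\le C\tau^2 .
\end{equation}

Next suppose that $[\Phi^N_{r,t}]<\eps_0$ for $u\le r\le t\le u'$. Then $\|F^N_r\|_{\sqrt R}\le(\sqrt R+\eps_0)^n\le R^n$. By \eqref{eq:sample}, the process
\begin{equation}\label{eq:approxmart}
F^N_r(X^N_r)-\int_{(u,r]}LF^N_v(X^N_v)\,dc^N(v)
\end{equation}
differs from a martingale by at most $CR^n/N$, where $C$ does not depend on $n$.

\textbf{Step 2: Tightness and limit points.}
Assume (i) and split $[s_N,T]$ into $m$ intervals of equal length. By \eqref{eq:Y}, the probability that on one of them $Y$ moves by more than $\eta$ is at most $C\eta^{-4}\max\tau$. This vanishes as $N\to\infty$ and then $m\to\infty$. By (i), so does $\sup_r|Y_r-\la(X^N_r)_a,\varphi\ra|$. Thus $(X^N)$ is asymptotically equicontinuous in probability. It is therefore tight, and its limit points are continuous.

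Choose $\delta$ such that $\sup_{t-s\le\delta}[\Phi^N_{s,t}]<\eps_0$ for large $N$. On intervals of length at most $\delta$, (i) gives $F^N_r(q)\to F_r(q)$ uniformly in $(r,q)$. By Lemma~\ref{L:series}, $LF^N_r(q)$ converges uniformly to the continuous function $LF_r(q)$. By Assumption~\ref{A:main}.1 we can pass to the limit in \eqref{eq:approxmart}, first for $u>\lim s_N$ and then by continuity for $u=\lim s_N$. So every limit point solves the martingale problem with window length $\delta$.

\textbf{Step 3: Uniqueness.}
Let $X,X'$ be two solutions started from $(s,p)$. Decrease $\delta$ so that it is a window length for both and so that $c$ increases by at most $1$ on intervals of length $\delta$. The maps $\Phi_{r,t}$ with $t-r\le\delta$ are $\eps_0$-neutral.

Suppose that $X$ and $X'$ have the same joint law at times $s=v_0<\dots<v_j=u$, and let $u<u'\le u+\delta$. For a bounded Borel function $g$ and $r\in[u,u']$ set
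\[
\nu_r:=\E\big[g(X_{v_0},\dots,X_{v_j});X_r\in\cdot\,\big]-\E\big[g(X'_{v_0},\dots,X'_{v_j});X'_r\in\cdot\,\big],
\qquad\cP_r:=\{\Phi_{r,t}\colon t\in[r,u']\}.
\]
Then $\nu_u=0$ and $D:=\sup_r\|\nu_r\|_{\cP_r,R}\le2\|g\|$. Every monomial over $\cP_r$ has the form $F_r$ in \eqref{eq:Fr}, and $F_v$ is then a monomial over $\cP_v$ for all $v\in[u,r]$. The martingale problem gives $d\,\nu_v(F_v)=\nu_v(LF_v)\,dc(v)$. By variation of constants and \eqref{eq:key},
\[
|\nu_r(F_r)|=\Big|\int_u^re^{-\lambda(c(r)-c(v))}\,\nu_v(LF_v+\lambda F_v)\,dc(v)\Big|\le\zeta R^nD .
\]
Hence $D\le\zeta D$, so $D=0$. In particular $\nu_{u'}$ annihilates all functions $\la p_b,f\ra$, and it vanishes by the Stone-Weierstrass theorem. Induction on $j$ shows that $X$ and $X'$ have the same law. Together with Step~2, this proves that (i) implies (ii) and identifies the limit.

\textbf{Step 4: The converse.}
Assume (ii). Let $\bar\Phi^N_{s,t}(p)\in S$ be the mean of $X^N_t$ started from $(s,p)$. By (ii), $\bar\Phi^N_{s_N,t_N}(p_N)$ converges along every convergent sequence of arguments. Interlacing two sequences shows that the limit depends only on the limit of the arguments. By compactness, $\bar\Phi^N$ therefore converges uniformly to a continuous map.

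For $m\in\N$ let $u_j:=s+\frac jm(t-s)$ and
$\Phi^{N,m}_{s,t}:=\bar\Phi^N_{u_{m-1},u_m}\circ\dots\circ\bar\Phi^N_{u_0,u_1}$.
For fixed $m$, these maps also converge uniformly to a continuous map. By Assumption~\ref{A:main}.2 and the first bound in \eqref{eq:Y}, there are numbers $\eps_m\to0$ such that for large $m$ and then large $N$
\[
\sup_q\|\bar\Phi^N_{u_{j-1},u_j}(q)-\Phi^N_{u_{j-1},u_j}(q)\|\le C\eps_m\big(c^N(u_j)-c^N(u_{j-1})\big).
\]
For large $N$, every $\Phi^N_{r,t}$ is a composition of boundedly many maps $\Psi$ with $[\Psi]<1$. By \eqref{eq:smooth} it is Lipschitz continuous for $\|\cdot\|$, with a constant independent of $r,t,N$. Replacing the factors of $\Phi^{N,m}$ one at a time, we obtain
\[
\limsup_{N\to\infty}\sup_{s,t,p}\|\Phi^{N,m}_{s,t}(p)-\Phi^N_{s,t}(p)\|\le C\eps_m .
\]
So $(\Phi^N)$ is a uniform Cauchy sequence for $\dist$, and its limit is a uniform limit of continuous maps. The flow property passes to the limit. This proves (i).
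\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rate}]
Let $\nu_r$ be the difference of the laws of $X^N_r$ and $X_r$, and let $\gamma:=1/N+\eta_N$. Split $[0,T]$ into intervals of length $h:=T/\lceil T/\delta\rceil$. Let $[u,u']$ be one of them and define $\cP_r$ as in Step~3.

The product rule gives $|F^N_r-F_r|+|LF^N_r-LF_r|\le Cn^3\eta_N$. The integrand in \eqref{eq:approxmart} is constant between resampling times, so $dc^N(v)$ may be replaced by $dv$ at a cost of $CR^n/N$. Therefore
\[
\Big|\nu_r(F_r)-\nu_u(F_u)-\int_u^r\nu_v(LF_v)\,dv\Big|\le CR^n\gamma ,
\]
and variation of constants yields
\begin{equation}\label{eq:duhamel}
|\nu_r(F_r)|\le e^{-\lambda(r-u)}|\nu_u(F_u)|+\int_u^re^{-\lambda(r-v)}|\nu_v(LF_v+\lambda F_v)|\,dv+2CR^n\gamma .
\end{equation}
The function $F_u$ is a bounded pointwise limit of series whose norm $\|\cdot\|_R$ is at most $(R+\eps_0)^n\le R^{2n}$. Hence $|\nu_u(F_u)|\le R^{2n}\|\nu_u\|_{\{\mathrm{id}\},R}$.

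To recover this loss of radius, let $\kappa:=h^{-1}\log R$ and $\beta_r:=R^2e^{-\kappa(r-u)}$, which decreases from $R^2$ to $R$. By \eqref{eq:lambda} there is $A=A(\rho,d,h)$ such that $\lambda+A-\kappa n\ge\sqrt\zeta\,(\lambda\vee1)$ for all monomials. Let
\[
D:=\sup_{r\in[u,u']}e^{-A(r-u)}\|\nu_r\|_{\cP_r,\beta_r}\le2 .
\]
We multiply \eqref{eq:duhamel} by $e^{-A(r-u)}\beta_r^{-n}$ and apply \eqref{eq:key} with $\beta=\beta_v$. The integral then contributes at most
\[
\zeta(\lambda\vee1)D\int_u^re^{-(\lambda+A-\kappa n)(r-v)}\,dv\le\sqrt\zeta\,D .
\]
Thus $(1-\sqrt\zeta)D\le\|\nu_u\|_{\{\mathrm{id}\},R}+C\gamma$. Moreover $\|\nu_{u'}\|_{\{\mathrm{id}\},R}\le e^{Ah}D$. Since $\nu_0=0$, induction over the intervals gives $D\le C\gamma$ on each of them. This implies \eqref{eq:rate}.
\end{proof}

A standard model with $d=1$ is called \emph{haploid} if
\[
\Theta^N_k(p)=\frac{pQ^N_k}{\la pQ^N_k,1\ra},\qquad Q^N_k(x,dy)=g^N_k(x)K^N_k(x,dy).
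\]
Here $K^N_k$ is any Markov kernel on $E$, and the fitness $g^N_k$ is any Borel function that is bounded and bounded away from zero, with bounds that may depend on $k$ and $N$. Each offspring chooses a parent with probability proportional to fitness and then mutates. This is also the bootstrap particle filter \cite{DM04}. For these models Assumption~\ref{A:main} can be dropped.

\begin{corollary}[Haploid models]\label{C:haploid}
For every sequence of haploid models, (i) and (ii) in Theorem~\ref{T:main} are equivalent. If they hold, the limit is the unique solution of the $(\Phi,c)$-martingale problem with $c(t)=t$.

In this case the genealogies converge too. More precisely, start from $(0,p_N)$ with $p_N\to p$, let $0<u_1<\dots<u_m\le t$ and sample $n$ individuals from generation $\lfloor Nt\rfloor$. Then the $m$ partitions of the sample according to ancestors in the generations $\lfloor Nu_j\rfloor$ converge jointly in distribution.
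\end{corollary}

\begin{proof}
We may assume that $E$ contains two distinct points $x_0,y_0$, the other case being the neutral model. Let $\Delta:=\dist(\delta_{x_0},\delta_{y_0})$. Write the product of the kernels $Q^N_k$ over $Ns<k\le Nt$ as $h(x)K(x,dy)$ with a Markov kernel $K$. Constant factors do not affect the flow, so we normalize $\inf h=1$. Set
\[
\chi^N_{s,t}:=\sup h-1,\qquad\omega^N_{s,t}:=\sup_p\dist(\Phi^N_{s,t}(p),p).
\]
The expansion $\Phi^N_{s,t}(p)=\big(pK+p((h-1)K)\big)\sum_{j\ge0}(-\la p,h-1\ra)^j$ shows that
\begin{equation}\label{eq:chi}
[\Phi^N_{s,t}]\le4\rho^2\chi^N_{s,t}\qquad\text{whenever }\chi^N_{s,t}\le\tfrac1{2\rho}.
\end{equation}
Furthermore $\Phi^N_{s,t}(\delta_x)=K(x,\cdot)$ and
\begin{equation}\label{eq:twopoint}
\Phi^N_{s,t}\big(\tfrac12\delta_x+\tfrac12\delta_y\big)=wK(x,\cdot)+(1-w)K(y,\cdot),\qquad w=\frac{h(x)}{h(x)+h(y)} .
\end{equation}
It follows that $|w-\frac12|\dist(\delta_x,\delta_y)\le2\omega^N_{s,t}$. Every $\delta_x$ has distance at least $\Delta/2$ from $\delta_{x_0}$ or from $\delta_{y_0}$. Hence for every $\eta>0$ there is $\eta'>0$, depending only on $\eta$ and $\Delta$, such that
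\begin{equation}\label{eq:detect}
\chi^N_{s,t}\ge\eta\quad\Longrightarrow\quad\omega^N_{s,t}>\eta' .
\end{equation}
By \eqref{eq:chi} and \eqref{eq:detect}, (i) implies Assumption~\ref{A:main}.

Now suppose that (ii) holds and Assumption~\ref{A:main}.2 fails. By \eqref{eq:chi} there are $\eta\in(0,\frac1{5\rho^2})$ and, along a subsequence, times $s_N<t_N$ in $\frac1N\N_0$ with $t_N-s_N\to0$ and $\chi^N_{s_N,t_N}\ge\eta$. Given $t_N$, take $s_N$ maximal. Then $[\Phi^N_{r,t_N}]<1$ at all resampling times $r\in(s_N,t_N]$.

By \eqref{eq:detect} there are $p_N$ with $\dist(\Phi^N_{s_N,t_N}(p_N),p_N)>\eta'$. Pass to a subsequence along which $(s_N,p_N)$ converges, and extend it to a convergent sequence indexed by all $N$. Start $X^N$ from $(s_N,p_N)$. Along the subsequence, \eqref{eq:Y} shows that $\dist(X^N_{t_N},\Phi^N_{s_N,t_N}(p_N))\to0$ in probability. So with probability tending to one, $X^N$ moves by more than $\eta'/2$ in a vanishing time. This contradicts (ii). Thus each of (i) and (ii) implies Assumption~\ref{A:main}, and Theorem~\ref{T:main} gives the first part.

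For the genealogy, attach to every individual $m$ labels in $[0,1]$ which are inherited unchanged. This gives haploid models on $E\times[0,1]^m$, and we claim that they satisfy (i). The kernels $K(x,\cdot)=\Phi^N_{s,t}(\delta_x)$ converge uniformly to a continuous limit. For small $t-s$ and $\dist(\delta_x,\delta_y)\ge\Delta/2$, the measures $K(x,\cdot)$ and $K(y,\cdot)$ stay apart, so by \eqref{eq:twopoint} the same holds for $w$. Hence it holds for $h(x)/h(x_0)$. So the labelled flows converge on short intervals, and by composition on all intervals.

In generation $\lfloor Nu_j\rfloor$, redraw the $j$-th label of every individual independently and uniformly. This acts on the empirical measure as a continuous map, up to an error that vanishes in probability. By (ii) and the Markov property, the labels of the sample converge in distribution. Their law is a finite mixture, whose weights are the probabilities of the possible $m$-tuples of ancestral partitions. The components of this mixture do not depend on $N$ and are mutually singular, hence linearly independent. So the weights converge.
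\end{proof}

\begin{example}[White noise selection]
Let $Q^N_{s,t}$ be the product of the $Q^N_k$ over $Ns<k\le Nt$. Condition (i) holds if $Q^N_{s,t}f(x)$ converges uniformly in $(s,t,x)$ to a continuous function, for $f=1$ and a dense set of $f\in C(E)$. So only a linear equation has to be averaged.

(a) Let $E$ be the two-dimensional torus, let $\xi$ be white noise on $E$ and let $\xi_N$ be its mollification at any scale tending to zero. Take $Q^N_k=\exp(\frac1N H_N)$ with $H_N=\frac12\nabla^2+\xi_N$. By \cite{GIP15,Hai14} there are constants $C_N$ such that, for smooth $f$, the functions $e^{t(H_N-C_N)}f$ converge in probability, uniformly on $[0,T]\times E$. The constants cancel in $\Theta^N_k$. Applying Corollary~\ref{C:haploid} along almost surely convergent subsequences, we see that the laws of $X^N$ given $\xi$ converge in probability. The limit is a Fleming-Viot counterpart of the rough super-Brownian motion of \cite{PR19}.

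(b) Let $E$ be the circle, let $Q_{s,t}$ be the propagator of the heat equation with multiplicative space-time white noise, and take $Q^N_k=Q_{(k-1)/N,k/N}$. For smooth $f$, the usual moment estimates \cite{Wal86} show that $Q_{s,t}f(x)$ is H\"older continuous in $(s,x)$ with values in every $L^q$. The same holds in $t$, by independence and the identity $Q_{s,t'}f-Q_{s,t}f=Q_{s,t}(Q_{t,t'}f-f)$. Kolmogorov's criterion gives joint continuity. Hence populations and genealogies converge for almost every realization of the noise.
\end{example}

\section{Karlin-Levikson model}

Karlin and Levikson \cite{KL74} computed the diffusion coefficients of a two-allele Wright-Fisher model whose fitnesses are drawn independently in every generation. The limit theorem in \cite{HPP15} allows fitnesses to persist for geometrically distributed times, and \cite{BCM19} allows independent fitnesses with heavy tails. Here we admit any sequence of fitnesses, together with several alleles and demes. We first state the results for haploids and for diploids. We then prove two lemmas on the deterministic flows and close with the proofs of the results.

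Throughout this section $E=\{1,\dots,\ell\}$. We regard $S$ as a subset of $\mathbb C^{d\times\ell}$ and write $|\cdot|$ for the maximum norm. For $w\in\mathcal W:=\{w\in\R^{d\times\ell}\colon w(\cdot,\ell)=0\}$ define the selection map
\[
\Sigma_w(z)_a(i):=\frac{e^{w(a,i)}z_a(i)}{1+\sum_j(e^{w(a,j)}-1)z_a(j)} .
\]
It maps $S$ to $S$, and $\Sigma_v\circ\Sigma_w=\Sigma_{v+w}$ wherever both sides are defined.

\begin{definition}[Karlin-Levikson model]
Let $V$ be a polynomial map such that $M^N:=\mathrm{id}+V/N$ maps $S$ to $S$ for large $N$, and let $w^N_k\in\mathcal W$. The \emph{Karlin-Levikson model (KLM)} is the standard model with $\Theta^N_k=M^N\circ\Sigma_{w^N_k}$. Its \emph{cumulative log-fitness} is $W^N_t:=\sum_{k\le Nt}w^N_k$.
\end{definition}

The map $V$ accounts for mutation, migration, recombination and weak frequency-dependent selection.

\begin{theorem}[All continuous limits of the KLM]\label{T:KLM}
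\mbox{}
\begin{enumerate}
\item A sequence of KLMs satisfies (ii) of Theorem~\ref{T:main} if and only if $W^N$ converges uniformly to a continuous path $W$. For fixed $V$, the limiting families of processes correspond bijectively to the continuous $\mathcal W$-valued paths $W$ with $W_0=0$.
\item In this case \eqref{eq:rate} holds with $\eta_N$ replaced by $\sup_t|W^N_t-W_t|$ and a constant independent of $N,p,t,b,f$.
\item If $W^N$ converges to a \cadlag\ path $W$ in Skorokhod's $M_1$ topology and $X^N_0\to p$, then the finite-dimensional distributions of $X^N$ at continuity points of $W$ converge. The limit depends only on $W$, $V$ and $p$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Random environments]\label{C:random}
Let the $w^N_k$ be random, with arbitrary dependence, and let $X^N$ be the KLM given these values, with $X^N_0\to p$. If $W^N$ converges in distribution to a continuous process $W$, then $(W^N,X^N)$ converges in distribution to $(W,X)$, where $X$ given $W$ is the limit from Theorem~\ref{T:KLM}.

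If moreover $d=1$, $\ell=2$, $V=0$ and $W_t(1,1)=\mu t+\sigma B_t$ for a Brownian motion $B$, then the frequency of the first allele is a weak solution of
\begin{equation}\label{eq:SDE}
dX_t=X_t(1-X_t)\big[\mu+\sigma^2(\tfrac12-X_t)\big]dt+\sigma X_t(1-X_t)\,dB_t+\sqrt{X_t(1-X_t)}\,dB'_t,
\end{equation}
where $B'$ is a Brownian motion independent of $B$.
\end{corollary}

\begin{remark}
Every functional limit theorem for partial sums thus yields a limit theorem for the KLM, including those with fractional Brownian or, by part~3, L\'evy limits. In the notation of \cite{HPP15}, the diffusion in their Theorem~3.3 is \eqref{eq:SDE} with $\mu=\alpha-\gamma/2$ and $\sigma^2=(2-p)\beta$. Their factor $2-p$ reflects the sum of the autocorrelations, $\sum_{k\in\mathbb Z}(1-p_n)^{|k|}=(2-p_n)/p_n$, which appears in the variance of the cumulative log-fitness.
\end{remark}

For diploids the selection maps do not commute, so the order of the environments matters. For $\xi^N_k\in\R^m$ define
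\[
Z^N_{s,t}:=\sum_{Ns<k\le Nt}\xi^N_k,\qquad\bZ^N_{s,t}:=\sum_{Ns<k<l\le Nt}\xi^N_k\otimes\xi^N_l .
\]

\begin{theorem}[General fluctuating forces]\label{T:diploid}
Let $\Theta(z,\xi)$ be smooth near $\{|z|\le3\rho\}\times\{0\}\subset\mathbb C^{d\times\ell}\times\R^m$ and holomorphic in $z$, with $\Theta(z,0)=z$. Consider standard models with $\Theta^N_k=\Theta(\cdot,\xi^N_k)\colon S\to S$. Suppose that $Z^N_{0,t}$ and $\bZ^N_{0,t}$ converge for every $t$, and that for some $\alpha\in(\frac13,\frac12]$
\begin{equation}\label{eq:holder}
|Z^N_{s,t}|+|\bZ^N_{s,t}|^{1/2}\le C(t-s)^\alpha,\qquad s,t\in\tfrac1N\N_0 .
\end{equation}
Then Assumption~\ref{A:main} holds, and so do (i) and (ii) of Theorem~\ref{T:main}. The limit depends on the environments only through the limits of $Z^N$ and $\bZ^N$.
\end{theorem}

The hypothesis is convergence of the environment as a rough path. The coordinates of $\xi^N_k$ may be selection, dominance or epistasis coefficients, or rates of mutation, migration and recombination.

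\begin{example}[The second level is needed]
Give the genotypes $AA$, $Aa$, $aa$ the viabilities $1+\xi^1$, $1$, $1+\xi^2$. To first order, the frequency $x$ of $A$ changes by $\xi^1V_1(x)+\xi^2V_2(x)$, where $V_1=x^2(1-x)$ and $V_2=-x(1-x)^2$. Let $\xi^N_k=N^{-1/2}(\cos k\omega,\sin k\omega)$ with $0<|\omega|<\pi$. Then \eqref{eq:holder} holds with $\alpha=\frac12$, and $Z^N\to0$. The symmetric part of $\bZ^N_{0,t}$ tends to $-\frac t4$ times the identity matrix, and the $(1,2)$-entry of its antisymmetric part tends to $\frac t4\cot\frac\omega2$. Since $V_1V_2'-V_2V_1'=x^2(1-x)^2$, formula \eqref{eq:euler} below shows that the limiting drifts for $\omega$ and $-\omega$ differ by $\frac12\cot(\frac\omega2)\,x^2(1-x)^2$.
\end{example}

The first lemma reduces Assumption~\ref{A:main}.2 to a bound for complex initial values.

\begin{lemma}\label{L:cauchy}
If $\Psi\colon S\to S$ extends holomorphically to a neighbourhood of $\{|z|\le2\rho\}$, then
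$[\Psi]\le\ell\,2^{d\ell}\sup_{|z|\le2\rho}|\Psi(z)-z|$.
\end{lemma}

\begin{proof}
By Cauchy's estimates, a Taylor coefficient of $\Psi(z)-z$ of total degree $k$ is at most $(2\rho)^{-k}$ times the supremum. We may take real parts of the coefficients. A product of $k$ coordinates, multiplied by a Dirac measure, has the form $p_bG_b$ with $|b|=k$ and $\|G_b\|=1$. The sum of $2^{-k}$ over all multi-indices is $2^{d\ell}$.
\end{proof}

The second lemma describes the flow of the KLM for general resampling times. We write $U(w,z):=D\Sigma_{-w}(\Sigma_wz)\,V(\Sigma_wz)$.

\begin{lemma}[The flow of the KLM]\label{L:flow}
Let Assumption~\ref{A:main}.1 hold and let $W^N$ be \cadlag\ $\mathcal W$-valued paths. Let $\Phi^N$ be the flow that applies the selection maps of the increments of $W^N$, followed by $M^N$ at each resampling time. There is $\eta_0>0$ such that, if $W^N$ and $c^N$ oscillate by at most $\eta_0$ on $[s,t]$, then for $|z|\le2\rho$
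\begin{equation}\label{eq:interaction}
\Phi^N_{s,t}(z)=\Sigma_{W^N_t-W^N_s}(z^N_t),\qquad|z^N_t-z|\le C\big(c^N(t)-c^N(s)\big),
\end{equation}
with $z^N_t$ holomorphic in $z$. If $W^N$ converges uniformly to a continuous path $W$, then Assumption~\ref{A:main}.2 and (i) hold, and for small $t-s$
\begin{equation}\label{eq:ODE}
\Phi_{s,t}(z)=\Sigma_{W_t-W_s}(z_t),\qquad z_t=z+\int_s^tU(W_v-W_s,z_v)\,dc(v).
\end{equation}
\end{lemma}

\begin{proof}
By the group property, $z^N_v:=\Sigma_{W^N_s-W^N_v}(\Phi^N_{s,v}(z))$ changes only at resampling times $v$. There it is moved by $\Sigma_{-w}\circ M^N\circ\Sigma_w$ with $w=W^N_v-W^N_s$. For small $|w|$ and $|z|\le3\rho$, this map is holomorphic and equals $z+U(w,z)/N+O(N^{-2})$. So for small $\eta_0$ the orbit stays in $\{|z|\le3\rho\}$, \eqref{eq:interaction} holds, and
\begin{equation}\label{eq:scheme}
z^N_t=z+\int_{(s,t]}U(W^N_v-W^N_s,z^N_{v-})\,dc^N(v)+O(1/N).
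\end{equation}
Now let $W^N\to W$. Then \eqref{eq:interaction} and Lemma~\ref{L:cauchy} give Assumption~\ref{A:main}.2. The integrands in \eqref{eq:ODE} are bounded and equicontinuous in $v$, so their integrals against $d(c^N-c)$ vanish uniformly. Since $U$ is Lipschitz continuous, Gronwall's inequality gives $z^N_t\to z_t$, uniformly in $z$ and in $(s,t)$ with $t-s$ small. The limit is continuous in $(s,t,z)$. Composing boundedly many such maps proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:KLM}]
\textbf{Part 1.} Sufficiency follows from Lemma~\ref{L:flow} and Theorem~\ref{T:main}. These also show that the limit depends only on $W$ and $V$.

Conversely, assume (ii) and let $p$ be uniform in every deme. Suppose that $(W^N)$ is not asymptotically equicontinuous. Then for some arbitrarily small $\eta>0$ there are, along a subsequence, times $s_N<t_N$ in $\frac1N\N_0$ with a common limit and $|W^N_{t_N}-W^N_{s_N}|\ge\eta$. Given $t_N$, take $s_N$ maximal. Then $W^N$ oscillates by less than $2\eta$ on $[s_N+\frac1N,t_N]$. For small $\eta$, \eqref{eq:interaction} and Lemma~\ref{L:cauchy} show that \eqref{eq:Y} applies on $[s_N,t_N]$. Starting from $(s_N,p)$, we get in probability
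\[
X^N_{t_N}=\Phi^N_{s_N,t_N}(p)+o(1)=\Sigma_{W^N_{t_N}-W^N_{s_N}}(p)+o(1).
\]
The points $\Sigma_w(p)$ with $w\in\mathcal W$ and $|w|\ge\eta$ are bounded away from $p$. This contradicts (ii).

So $(W^N)$ is asymptotically equicontinuous. Consequently Assumption~\ref{A:main} holds, and by Theorem~\ref{T:main} the flows converge to some $\Phi$. By the Arzel\`a-Ascoli theorem, every subsequence of $(W^N)$ has a continuous uniform limit point $W$. By \eqref{eq:ODE},
\[
\log\frac{\Phi_{s,t}(p)_a(i)}{\Phi_{s,t}(p)_a(\ell)}=(W_t-W_s)(a,i)+(t-s)\,\ell\,\big(V(p)_a(i)-V(p)_a(\ell)\big)+o(t-s),
\]
uniformly in $s$. Hence the difference of two limit points has derivative zero, and $W^N$ converges.

Every continuous $W$ with $W_0=0$ is the limit of its discretizations. If two different paths gave the same family of processes, interlacing their discretizations would produce a sequence satisfying (ii) for which $W^N$ does not converge. So the correspondence is bijective.

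\textbf{Part 2.} In the standard model, $W^N$ and $z^N$ are constant between resampling times. So \eqref{eq:scheme} remains true with $dv$ in place of $dc^N(v)$. For small $t-s$ and large $N$, Gronwall's inequality gives
\[
\sup_{|z|\le2\rho}|\Phi^N_{s,t}(z)-\Phi_{s,t}(z)|\le C\Big(\frac1N+\sup_v|W^N_v-W_v|\Big).
\]
By Cauchy's estimates $\eta_N$ obeys the same bound, and Theorem~\ref{T:rate} applies. The finitely many remaining $N$ are absorbed into the constant.

\textbf{Part 3.} Convergence in $M_1$ means that the completed graphs of the $W^N$ have continuous parametrizations $(\gamma^N,\tilde W^N)$, say on $[0,T]$, which converge uniformly to a parametrization $(c,\tilde W)$ of the completed graph of $W$; see \cite{Sko56}. Take the resampling times $t^N_k:=\max\{u\colon\gamma^N(u)=k/N\}$. Then $|c^N-\gamma^N|\le1/N$ and $\tilde W^N_{t^N_k}=W^N_{k/N}$.

Let $\tilde X^N$ be driven by the flow that Lemma~\ref{L:flow} associates with $\tilde W^N$. By the group property, $(\tilde X^N_{t^N_k})_k$ has the law of $(X^N_{k/N})_k$. By Lemma~\ref{L:flow} and Theorem~\ref{T:main}, $\tilde X^N$ converges to a continuous process $\tilde X$.

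Let $W$ be continuous at $t$. All limit points of $t^N_{\lfloor Nt\rfloor}$ lie in the interval $c^{-1}(\{t\})$, on which $c$ and $\tilde W$ are constant. On this interval every polynomial of $\tilde X$ is a martingale, so $\tilde X$ is constant there. This proves convergence. As $M_1$ is metrizable, interlacing two sequences shows that the limit depends only on $W$, $V$ and $p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:random}]
The law of the limit in Theorem~\ref{T:KLM} is a Borel function of $W$, being the pointwise limit of the laws for the discretizations of $W$. So the first claim follows from Skorokhod's representation theorem and dominated convergence.

In the two-allele case, write $W$ for $W(1,1)$. Then $L=\frac12x(1-x)\partial_x^2$ and $\Phi_{s,t}=\psi(W_t-W_s,\cdot)$, with $\psi$ from \eqref{eq:psi}. Given $W$, the martingale problem holds for $F_r=g\circ\Phi_{r,u'}$ with polynomial $g$, and by approximation for all $g\in C^2([0,1])$. Take $g=\psi(-W_{u'},\cdot)$ and its square. It follows that $Y_t:=\psi(-W_t,X_t)$ is a continuous semimartingale whose drift and quadratic variation have the densities
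\[
\tfrac12X_t(1-X_t)\,\partial_x^2\psi(-W_t,X_t)\qquad\text{and}\qquad X_t(1-X_t)\big(\partial_x\psi(-W_t,X_t)\big)^2 .
\]
The conditional law of $X$ up to time $t$ depends only on $W$ up to time $t$, so $B$ is a Brownian motion in the filtration of $(B,X)$. The martingale part of $Y$ is a martingale given all of $B$, so it is orthogonal to $B$.

Now apply It\^o's formula to $X=\psi(W,Y)$. Since $\psi(w,\cdot)$ inverts $\psi(-w,\cdot)$, the terms coming from $Y$ add up to a martingale with quadratic variation $\int X(1-X)\,dt$. The remaining terms give \eqref{eq:SDE}, because $\partial_w\psi=\psi(1-\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:diploid}]
We use the method of Davie \cite{Dav08}. We drop the index $N$ and sum over repeated indices. Expand $\Theta(z,\xi)=z+V_i(z)\xi^i+V_{ij}(z)\xi^i\xi^j+O(|\xi|^3)$. Set
\[
\Xi_{s,t}:=\sum_{Ns<k\le Nt}\xi_k\otimes\xi_k=Z_{s,t}\otimes Z_{s,t}-\bZ_{s,t}-\bZ_{s,t}^{\top}
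\]
and
\begin{equation}\label{eq:euler}
\mathcal E_{s,t}(z):=V_i(z)Z^i_{s,t}+V_{ij}(z)\Xi^{ij}_{s,t}+(DV_jV_i)(z)\bZ^{ij}_{s,t}.
\end{equation}
For an orbit $(z_t)_{t\in\frac1N\N_0}$ of the maps $\Theta^N_k$ let $\mathcal R_{s,t}:=z_t-z_s-\mathcal E_{s,t}(z_s)$. We claim that there are $A$ and $\delta$, independent of $N$, such that
\begin{equation}\label{eq:davie}
|\mathcal R_{s,t}|\le A(t-s)^{3\alpha}
\end{equation}
whenever $t-s\le\delta$ and $|z_v|\le3\rho$ for $s\le v<t$.

For a single step this is Taylor's formula. For more steps, choose a grid point $u$ such that $u-s$ and $t-u$ are at most $\frac23(t-s)$. The quantities $Z$ and $\Xi$ are additive, and $\bZ_{s,t}=\bZ_{s,u}+\bZ_{u,t}+Z_{s,u}\otimes Z_{u,t}$. Hence
\begin{align*}
\mathcal R_{s,t}-\mathcal R_{s,u}-\mathcal R_{u,t}
={}&\big[V_j(z_u)-V_j(z_s)-(DV_jV_i)(z_s)Z^i_{s,u}\big]Z^j_{u,t}\\
&+\big[V_{ij}(z_u)-V_{ij}(z_s)\big]\Xi^{ij}_{u,t}
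+\big[(DV_jV_i)(z_u)-(DV_jV_i)(z_s)\big]\bZ^{ij}_{u,t}.
\end{align*}
Suppose that $\delta\le1$ and $A\delta^\alpha\le1$. By \eqref{eq:holder} and the induction hypothesis, the right-hand side is at most $C(t-s)^{3\alpha}$, with $C$ independent of $A$. So $|\mathcal R_{s,t}|\le\big((\frac23)^{3\alpha-1}A+C\big)(t-s)^{3\alpha}$. Choosing first $A$ large and then $\delta$ small proves \eqref{eq:davie}.

In particular $|z_t-z_s|\le C(t-s)^\alpha$. After decreasing $\delta$, orbits started in $\{|z|\le2\rho\}$ therefore stay in $\{|z|\le3\rho\}$ for time $\delta$. Lemma~\ref{L:cauchy} gives Assumption~\ref{A:main}.2. As in Step~4 of the proof of Theorem~\ref{T:main}, the flows are then uniformly Lipschitz continuous on $S$.

By \eqref{eq:holder} and the above relations, $Z^N_{s,t}$ and $\bZ^N_{s,t}$ converge uniformly in $(s,t)$, and hence so does $\mathcal E^N_{s,t}$. Splitting $[s,t]$ into $j$ equal parts and using \eqref{eq:davie} on each, we obtain
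\[
\limsup_{N,N'\to\infty}\ \sup_{s,t,p}|\Phi^N_{s,t}(p)-\Phi^{N'}_{s,t}(p)|\le Cj^{1-3\alpha}\xrightarrow{j\to\infty}0 .
\]
The limit $\Phi$ is a flow that is Lipschitz continuous in $p$ and satisfies $|\Phi_{s,t}(p)-p|\le C(t-s)^\alpha$, so it is continuous. This proves (i), and (ii) follows from Theorem~\ref{T:main}. Interlacing two sequences of environments with the same limits proves the last assertion.
\end{proof}

\end{document}
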